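\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}

\title[Obstacle problem for the PME]{A short proof that two notions of solutions to the obstacle problem for the porous medium equation agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moring and Scheven that weak solutions to the obstacle problem for the singular porous medium equation are minimal supersolutions. It rests on a Kato inequality that holds across the contact set, and it applies to every exponent $m>0$.
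\end{abstract}

\maketitle

\section{Introduction}

This note concerns nonnegative solutions of the porous medium equation (PME)
\begin{equation}\label{eq:pme}
\partial_t u-\Delta u^m=0,\qquad m>0.
\end{equation}
The diffusion is singular for $m<1$ and degenerate for $m>1$. A general reference is \cite{Vaz}.

There are two ways to impose a constraint $u\ge\psi$ on \eqref{eq:pme}. One can ask that $u$ satisfy a variational inequality, which gives the \emph{weak solutions} to the obstacle problem. Or one can take the least supercaloric function above $\psi$, the \emph{minimal supersolution}. Weak solutions come with an existence theory \cite{AL,BLS,Sch} and a regularity theory \cite{BLSh,CS,MS,MSb}, but their uniqueness is not evident. The minimal supersolution is unique by definition.

Lindqvist and Parviainen \cite{LP} identified the two notions for the parabolic $p$-Laplace equation. For the PME with $m>1$, Avelin and Lukkari \cite{AvLu} proved that the minimal supersolution is a weak solution, but did not obtain the converse. Moring and Scheven \cite[Theorem 5.2]{MSo} proved that the notions agree for $0<m<1$, in $C^{2,\gamma}$-domains and for sufficiently regular obstacles with compact support. They develop the duality method of \cite{AvLu}. Their proof constructs the minimal supersolution by balayage, finds its boundary values by Poisson modification, describes the positivity set of $u$, and solves regularized backward equations on unions of smooth cylinders that avoid the contact set. Recently, Liu \cite{Liu} obtained uniqueness and minimality of entropy solutions from a Kato inequality proved by doubling of variables. That result requires a time-independent obstacle, so it does not cover those of \cite{MSo}.

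Our aim is to replace all the steps of \cite{MSo} just listed by one local computation. Theorem~\ref{t:main} shows that every continuous weak solution is the minimal supersolution, for any $m>0$, any bounded open set and any obstacle that is continuous up to the boundary. The theorem of Moring and Scheven is the case $m<1$ of Corollary~\ref{c:MS}. We know of no earlier proof for $m>1$.

Two results on the PME are quoted, and both are quoted in \cite{MSo} as well. In Section~\ref{sec:prelim} we recall that locally bounded supercaloric functions are weak supersolutions and are determined by their values almost everywhere. In Section~\ref{sec:weak} we recall that weak solutions are continuous under the hypotheses of \cite{MSo}. Everything else is proved here. Section~\ref{sec:minimal} defines minimal supersolutions, and Section~\ref{sec:connection} contains the main argument.

The idea is as follows. Let $u$ be a weak solution and $v\ge\psi$ a supersolution. We test the difference of their equations with a function of $u-v$ that vanishes where $u-v\le\delta$. Such a function is supported away from the contact set of $u$, and the outcome is the Kato inequality
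\[
\partial_t(u-v)_+\le\Delta(u^m-v^m)_+\qquad\text{in the whole domain.}
\]
The only error term lives on $\{\delta<u-v<2\delta\}$. If $u$ is first replaced by $\max\{u,\eps\}$, then both functions are bounded away from zero on this set, and the error disappears as $\delta\downarrow0$. Consequently $\int_0^T(u^m-v^m)_+\dt$ is subharmonic. It is dominated by $\int_0^T(u^m-\psi^m)\dt\in H^1_0(\Omega)$, so it vanishes. No boundary values of $v$ are needed.

The individual devices are known. Inequalities of this type go back to Kato \cite{Kato}. Testing with an approximate sign of $u-v$ is the classical uniqueness argument for nondegenerate quasilinear problems, see \cite{Art,CR}. The convexity argument for the time derivative is due to Alt and Luckhaus \cite{AL}. Truncation of a subsolution from below is used for comparison principles in \cite{BS,NPV}, and the integration in time is in the spirit of Ole\u{\i}nik's uniqueness proof \cite[Theorem 5.3]{Vaz}. What we add is the observation that together they pass through the contact set of a time-dependent obstacle.

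\section{Preliminaries}\label{sec:prelim}

Throughout, $m>0$, the set $\Omega\subset\R^n$ is bounded and open, and $\Omega_T=\Omega\times(0,T)$. A cylinder $Q\times(t_1,t_2)$ has the parabolic boundary $(Q\times\{t_1\})\cup(\partial Q\times[t_1,t_2))$, denoted by $\partial_p$. The operators $\nabla$ and $\Delta$ act in the space variables. All definitions are those of \cite{MSo}.

\begin{definition}
Let $O\subset\R^{n+1}$ be open. A nonnegative $u\in L^1_\loc(O)$ with $u^m,|\nabla u^m|\in L^2_\loc(O)$ is a \emph{weak supersolution} in $O$ if
\begin{equation}\label{eq:super}
\iint\big(-u\,\partial_t\varphi+\nabla u^m\cdot\nabla\varphi\big)\dx\dt\ge0
\end{equation}
for all nonnegative $\varphi\in C_0^\infty(O)$. It is a \emph{weak subsolution} if the reverse inequality holds, and a \emph{weak solution} if both hold.
\end{definition}

\begin{definition}\label{d:supercal}
A lower semicontinuous function $v\colon\Omega_T\to[0,\infty]$, finite on a dense set, is \emph{supercaloric} if the following holds for every cylinder $O=Q\times(t_1,t_2)\Subset\Omega_T$: each weak solution $w\in C(\overline O)$ with $w\le v$ on $\partial_pO$ satisfies $w\le v$ in $O$.
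\end{definition}

The next theorem is due to Moring and Scheven \cite[Section 5 and Theorem 8.1]{MSch} for $m<1$ and to Kinnunen and Lindqvist \cite{KL} for $m>1$. For $m=1$ it is classical.

\begin{theorem}\label{t:supercal}
A locally bounded supercaloric function $v$ in $\Omega_T$ is a weak supersolution, and
\begin{equation}\label{eq:essliminf}
v(x,t)=\essliminf_{(y,s)\to(x,t),\ s<t}v(y,s)\qquad\text{for every }(x,t)\in\Omega_T.
\end{equation}
\end{theorem}

We also need a standard form of the maximum principle. A function $S\in L^1_\loc(\Omega)$ is called subharmonic if $\Delta S\ge0$ in the sense of distributions.

\begin{lemma}\label{l:max}
If $S$ is subharmonic in $\Omega$ and $0\le S\le g$ for some $g\in H^1_0(\Omega)$, then $S=0$.
\end{lemma}

\begin{proof}
Caccioppoli's inequality $\int\xi^2|\nabla S_\varrho|^2\dx\le4\int S_\varrho^2|\nabla\xi|^2\dx$ for the mollifications $S_\varrho$ shows that $S\in H^1_\loc(\Omega)$. Choose $g_k\in C_0^\infty(\Omega)$ with $g_k\to g$ in $H^1(\Omega)$. The function $\phi_k=(S-g+g_k)_+$ vanishes outside $\spt g_k$, so $\int\nabla S\cdot\nabla\phi_k\dx\le0$. Hence
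\[
\|\nabla\phi_k\|_{L^2}^2=\int_\Omega\nabla(S-g+g_k)\cdot\nabla\phi_k\dx\le\|\nabla(g_k-g)\|_{L^2}\|\nabla\phi_k\|_{L^2}.
\]
By Poincar\'e's inequality, $\phi_k\to0$ in $L^2(\Omega)$. Since also $\phi_k\to S$ in $L^2(\Omega)$, we get $S=0$.
\end{proof}

\section{Weak solutions to the obstacle problem}\label{sec:weak}

Let $\psi\in C(\overline{\Omega_T})$ be nonnegative. We write $K_\psi$ for the class of functions $v\in C([0,T];L^{m+1}(\Omega))$ with $v\ge\psi$ a.e.\ and $v^m\in L^2(0,T;H^1(\Omega))$. The subclass $K_\psi'$ consists of those with $\partial_tv^m\in L^{\frac{m+1}{m}}(\Omega_T)$.

\begin{definition}\label{d:weak}
A function $u\in K_\psi$ is a \emph{weak solution to the obstacle problem} with $u=\psi$ on $\partial_p\Omega_T$ if
\begin{equation}\label{eq:data}
u(\cdot,0)=\psi(\cdot,0),\qquad u^m-\psi^m\in L^2(0,T;H^1_0(\Omega)),
\end{equation}
and
\begin{equation}\label{eq:vi}
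\begin{split}
\iint_{\Omega_T}\Big[\partial_t\zeta\,\big(\tfrac1{m+1}u^{m+1}-uv^m\big)&-\zeta u\,\partial_tv^m\\
&+\nabla u^m\cdot\nabla\big(\zeta(v^m-u^m)\big)\Big]\dx\dt\ge0
\end{split}
\end{equation}
for all $v\in K_\psi'$ and all $\zeta(x,t)=\alpha(t)\eta(x)$ with nonnegative $\alpha\in W^{1,\infty}_0(0,T)$ and $\eta\in C^1_0(\Omega)$.
\end{definition}

The obstacles in \cite{MSo} are H\"older continuous with compact support. More precisely, for some $\beta\in(0,1)$,
\begin{equation}\label{eq:psi}
\psi\in C_0^{0;\beta,\frac\beta2}(\Omega_T),\qquad\psi^m\in L^2(0,T;H^1_0(\Omega)),\qquad\partial_t\psi^m\in L^{\frac{m+1}m}(\Omega_T).
\end{equation}
We use these conditions only through the following result. Boundedness is \cite[Lemma 2.9]{MSb}, and continuity is proved in \cite{MS}; see also \cite{BLSh,CS}.

\begin{theorem}\label{t:cont}
Let $\Omega$ be a bounded $C^{2,\gamma}$-domain and let $\psi$ satisfy \eqref{eq:psi}. Then every weak solution to the obstacle problem with $u=0$ on $\partial_p\Omega_T$ is bounded and has a locally H\"older continuous representative.
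\end{theorem}

The sources for Theorems~\ref{t:supercal} and~\ref{t:cont} partly assume $n\ge2$. We use them just as \cite{MSo} does, and the dimension plays no role in our own arguments.

The variational inequality enters only through the next lemma. It merges \cite[Lemmas 3.4 and 3.6]{MSo}, and its proof uses the same time mollification.

\begin{lemma}\label{l:vi}
Let $u$ be as in Definition~\ref{d:weak}. Then \eqref{eq:super} holds for every $\varphi\in C_0^\infty(\Omega_T)$, of either sign, with $u^m+\varphi\ge\psi^m$ a.e. In particular, $u$ is a weak supersolution in $\Omega_T$. If $u\in C(\Omega_T)$, it is a weak solution of the PME in $\{u>\psi\}$.
\end{lemma}

\begin{proof}
Put $F=\psi^m-\varphi$, let $\omega$ be a bounded modulus of continuity of $F$, and define
\[
U_h(x,t)=e^{-\frac th}\|F\|_{L^\infty}+\frac1h\int_0^te^{\frac{s-t}h}u^m(x,s)\ds,\qquad c_h=\int_0^\infty e^{-r}\omega(hr)\,\mathrm{d}r.
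\]
Then $\partial_tU_h=(u^m-U_h)/h$. As $h\downarrow0$, we have $c_h\to0$, and $U_h\to u^m$ in $L^2(0,T;H^1(\Omega))$ and in $L^{\frac{m+1}m}(\Omega_T)$. The weights in $U_h$ add up to one and $u^m\ge F$, so
\[
U_h(x,t)-F(x,t)\ge\frac1h\int_0^te^{\frac{s-t}h}\big(F(x,s)-F(x,t)\big)\ds\ge-c_h.
\]
Thus $v_h^m=U_h+\varphi+c_h\ge\psi^m$ defines a map $v_h\in K_\psi'$. Since $\partial_tU_h$ has the sign of $u-U_h^{1/m}$,
\[
u\,\partial_tU_h\ge U_h^{\frac1m}\partial_tU_h=\tfrac m{m+1}\partial_tU_h^{\frac{m+1}m}.
\]
We insert $v_h$ in \eqref{eq:vi}, with $\zeta=1$ on $\spt\varphi$, and integrate by parts in time:
\[
\begin{split}
\iint_{\Omega_T}\Big[\partial_t\zeta\,\Big(\tfrac1{m+1}u^{m+1}-uv_h^m+\tfrac m{m+1}U_h^{\frac{m+1}m}\Big)&-\zeta u\,\partial_t\varphi\\
&+\nabla u^m\cdot\nabla\big(\zeta(v_h^m-u^m)\big)\Big]\dx\dt\ge0.
\end{split}
\]
As $h\downarrow0$, the factor of $\partial_t\zeta$ tends to $-u\varphi$ in $L^1$, and $v_h^m-u^m\to\varphi$ in $L^2(0,T;H^1(\Omega))$. The limit is \eqref{eq:super} for $\zeta\varphi=\varphi$.

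Every $\varphi\ge0$ is allowed. If $u$ is continuous and $\spt\varphi\subset\{u>\psi\}$, then both $\sigma\varphi$ and $-\sigma\varphi$ are allowed for small $\sigma>0$. This gives the last two claims.
\end{proof}

\section{Minimal supersolutions above the obstacle}\label{sec:minimal}

\begin{definition}\label{d:minimal}
A function $u\colon\Omega_T\to[0,\infty)$ is a \emph{minimal supersolution above $\psi$} if
\begin{itemize}
\item[(i)] $u\ge\psi$ everywhere in $\Omega_T$;
\item[(ii)] $u$ is supercaloric;
\item[(iii)] $u\le\tilde v$ everywhere for each supercaloric $\tilde v$ with $\tilde v\ge\psi$ everywhere;
\item[(iv)] $u$ is a weak solution of the PME in $\{u>\psi\}$.
\end{itemize}
\end{definition}

By (i)--(iii) there is at most one such function. We do not need to construct it, because we shall check these four properties directly for a weak solution to the obstacle problem.

\section{Connection between the two notions}\label{sec:connection}

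We begin with the Kato inequality. Note that $u$ is not required to satisfy any equation on $\{u\le\psi\}$.

\begin{lemma}\label{l:kato}
Let $O\subset\R^{n+1}$ be open and let $\psi,u\in C(O)$ be nonnegative, with $|\nabla u^m|\in L^2_\loc(O)$. Suppose that $u$ is a weak subsolution in $\{u>\psi\}$, and that $v$ is a locally bounded weak supersolution in $O$ with $v\ge\psi$ a.e. Then, for all nonnegative $\eta\in C_0^\infty(O)$,
\begin{equation}\label{eq:kato}
\iint\big[(u-v)_+\partial_t\eta+(u^m-v^m)_+\Delta\eta\big]\dx\dt\ge0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Assume that $\max\{u,v\}\ge\eps$ for some $\eps>0$.} Write $z=u-v$ and $Z=u^m-v^m$, and let $M\ge\eps$ bound $u$ and $v$ near $\spt\eta$. For $0<\delta\le\eps/4$ put
\[
H(s)=\min\Big\{1,\frac{(s-\delta)_+}\delta\Big\},\qquad G(s)=\int_0^sH(r)\,\mathrm{d}r,\qquad E_\delta=\{\delta<z<2\delta\}.
\]
If $v<\eps/2$ then $u\ge\eps$, and if $u<\eps/2$ then $v\ge\eps$. Therefore
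\[
H(z)=H\big(\max\{u,\tfrac\eps2\}-\max\{v,\tfrac\eps2\}\big),
\]
which near $\spt\eta$ is a Lipschitz function of $u^m$ and $v^m$. Moreover, $u,v>\eps/2$ on $E_\delta$. With $b(s)=s^{1-m}/m$, the chain rule gives
\[
\nabla H(z)=\tfrac1\delta\chi_{E_\delta}\big[b(u)\nabla Z+\big(b(u)-b(v)\big)\nabla v^m\big].
\]
Let $L$ be the Lipschitz constant of $b$ on $[\eps/2,M]$. Since $b>0$, and $|b(u)-b(v)|\le2L\delta$ on $E_\delta\cap\spt\eta$, we obtain
\begin{equation}\label{eq:error}
\nabla Z\cdot\nabla H(z)\ge-2L\chi_{E_\delta}|\nabla Z||\nabla v^m|\qquad\text{a.e.\ on }\spt\eta.
\end{equation}

Because $v\ge\psi$, the function $\varphi=\eta H(z)$ vanishes a.e.\ outside $\spt\eta\cap\{u\ge\psi+\delta\}$, which is a compact subset of $\{u>\psi\}$. So for small $h>0$ the average $\varphi_h(x,t)=\frac1h\int_t^{t+h}\varphi(x,s)\ds$ has compact support in $\{u>\psi\}$ as well. It is nonnegative and belongs to $H^1(\R^{n+1})$. By approximation it is a test function for both $u$ and $v$, and subtracting gives
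\[
\iint\big(-z\,\partial_t\varphi_h+\nabla Z\cdot\nabla\varphi_h\big)\dx\dt\le0.
\]
Since $G$ is convex and $G'=H$,
\begin{align*}
-\iint z\,\partial_t\varphi_h\dx\dt
&=\iint\eta(t)H(z(t))\,\frac{z(t)-z(t-h)}h\dx\dt\\
&\ge\iint\eta(t)\,\frac{G(z(t))-G(z(t-h))}h\dx\dt\\
&=-\iint G(z(t))\,\frac{\eta(t+h)-\eta(t)}h\dx\dt.
\end{align*}
We let $h\downarrow0$, using $\nabla\varphi_h\to\nabla\varphi$ in $L^2$, and apply \eqref{eq:error}. The result is
\[
\iint\big[-G(z)\,\partial_t\eta+H(z)\nabla Z\cdot\nabla\eta\big]\dx\dt\le2L\iint_{E_\delta}\eta|\nabla Z||\nabla v^m|\dx\dt.
\]
As $\delta\downarrow0$, we have $\chi_{E_\delta}\to0$, $G(z)\to z_+$ and $H(z)\nabla Z\to\chi_{\{Z>0\}}\nabla Z=\nabla Z_+$ almost everywhere. Dominated convergence and an integration by parts yield \eqref{eq:kato}.

\emph{Step 2. The general case.} Let $u_\eps=\max\{u,\eps\}$. Apply Step~1 in the open set $\{u>\psi\}$, with obstacle $0$, to $u$ and the constant supersolution $\eps$. Since $(u-\eps)_+=u_\eps-\eps$ and $(u^m-\eps^m)_+=u_\eps^m-\eps^m$, it says that $u_\eps$ is a weak subsolution in $\{u>\psi\}$. In the open set $\{u<\eps\}$, the function $u_\eps$ is constant. These two sets cover $\{u_\eps>\psi\}$, so by a partition of unity $u_\eps$ is a weak subsolution there. Now Step~1 applies to $u_\eps$ and $v$ in $O$, with obstacle $\psi$. It gives \eqref{eq:kato} for $u_\eps$, and we let $\eps\downarrow0$.
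\end{proof}

Integration in time turns \eqref{eq:kato} into an elliptic statement.

\begin{lemma}\label{l:sub}
In Lemma~\ref{l:kato}, let $O=Q\times(t_1,t_2)$. Suppose that $(u^m-v^m)_+\in L^1(O)$ and
\[
\lim_{h\downarrow0}\frac1h\int_{t_1}^{t_1+h}\int_Q(u-v)_+\dx\dt=0.
\]
Then $S=\int_{t_1}^{t_2}(u^m-v^m)_+\dt$ is subharmonic in $Q$.
\end{lemma}

\begin{proof}
Choose $\alpha_h\in C_0^\infty(t_1,t_2)$ with $0\le\alpha_h\le1$, $\alpha_h'\le\frac2h\chi_{(t_1,t_1+h)}$ and $\alpha_h\to1$ pointwise. For nonnegative $\xi\in C_0^\infty(Q)$, inequality \eqref{eq:kato} with $\eta=\alpha_h\xi$ gives
\[
\iint_O\alpha_h(u^m-v^m)_+\Delta\xi\dx\dt\ge-\frac2h\int_{t_1}^{t_1+h}\int_Q(u-v)_+\xi\dx\dt.
\]
As $h\downarrow0$, this becomes $\int_QS\Delta\xi\dx\ge0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $m>0$, let $\Omega\subset\R^n$ be bounded and open, and let $\psi\in C(\overline{\Omega_T})$ be nonnegative. If $u\in C(\Omega_T)$ is a weak solution to the obstacle problem with $u=\psi$ on $\partial_p\Omega_T$, then $u$ is the minimal supersolution above $\psi$.
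\end{theorem}

\begin{proof}
We verify Definition~\ref{d:minimal}. Property (i) holds by continuity. Lemma~\ref{l:vi} gives (iv) and shows that $u$ is a weak supersolution.

For (ii), let $O=Q\times(t_1,t_2)$ and $w$ be as in Definition~\ref{d:supercal}, with $w\le u$ on $\partial_pO$. Both functions are continuous on $\overline O$, so Lemma~\ref{l:sub} applies to the subsolution $w$ and the supersolution $u$, with obstacle $0$. Thus $\int_{t_1}^{t_2}(w^m-u^m)_+\dt$ is subharmonic in $Q$, continuous on $\overline Q$ and zero on $\partial Q$. By the classical maximum principle it vanishes, which means that $w\le u$ in $O$.

For (iii), let $\tilde v\ge\psi$ be supercaloric and put $v=\min\{u,\tilde v\}$. By (ii) and Definition~\ref{d:supercal}, $v$ is supercaloric. It is locally bounded, hence a weak supersolution by Theorem~\ref{t:supercal}. From $\psi\le v\le u$ we get
\[
0\le u-v\le u-\psi\qquad\text{and}\qquad0\le u^m-v^m\le u^m-\psi^m.
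\]
By \eqref{eq:data} and $u\in C([0,T];L^{m+1}(\Omega))$, Lemma~\ref{l:sub} applies to $u$ and $v$ in $\Omega_T$. So $S=\int_0^T(u^m-v^m)\dt$ is subharmonic in $\Omega$, and
\[
0\le S\le\int_0^T(u^m-\psi^m)\dt\in H^1_0(\Omega).
\]
Lemma~\ref{l:max} gives $S=0$, that is, $v=u$ a.e. Since $u$ is continuous, \eqref{eq:essliminf} shows that $v=u$ everywhere. Hence $u\le\tilde v$ everywhere in $\Omega_T$.
\end{proof}

For $0<m<1$, the following consequence is \cite[Theorem 5.2]{MSo}. As there, a weak solution is identified with its continuous representative.

\begin{corollary}\label{c:MS}
Let $m>0$, let $\Omega$ be a bounded $C^{2,\gamma}$-domain, and let $\psi\ge0$ satisfy \eqref{eq:psi}. If $u$ is a weak solution to the obstacle problem with $u=0$ on $\partial_p\Omega_T$ and $v$ is the minimal supersolution above $\psi$, then $u=v$ in $\Omega_T$.
\end{corollary}

\begin{proof}
The obstacle extends by zero to a continuous function on $\overline{\Omega_T}$, and $u$ is continuous by Theorem~\ref{t:cont}. By Theorem~\ref{t:main}, $u$ is a minimal supersolution above $\psi$, and there is only one.
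\end{proof}

Uniqueness and monotone dependence on the obstacle follow as well.

\begin{corollary}
Let $u_1$ and $u_2$ be as in Theorem~\ref{t:main}, with obstacles $\psi_1\le\psi_2$. Then $u_1\le u_2$ in $\Omega_T$.
\end{corollary}

\begin{proof}
The function $u_2$ is supercaloric and lies above $\psi_1$, and $u_1$ is the least such function.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{Art} M.~Artola, \emph{Sur une classe de probl\`emes paraboliques quasi-lin\'eaires}, Boll. Un. Mat. Ital. B (6) 5 (1986), 51--70.

\bibitem{AvLu} B.~Avelin and T.~Lukkari, \emph{A comparison principle for the porous medium equation and its consequences}, Rev. Mat. Iberoam. 33 (2017), 573--594.

\bibitem{BLS} V.~B\"ogelein, T.~Lukkari and C.~Scheven, \emph{The obstacle problem for the porous medium equation}, Math. Ann. 363 (2015), 455--499.

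\bibitem{BLSh} V.~B\"ogelein, T.~Lukkari and C.~Scheven, \emph{H\"older regularity for degenerate parabolic obstacle problems}, Ark. Mat. 55 (2017), 1--39.

\bibitem{BS} V.~B\"ogelein and M.~Strunk, \emph{A comparison principle for doubly nonlinear parabolic partial differential equations}, Ann. Mat. Pura Appl. (4) 203 (2024), 779--804.

\bibitem{CR} M.~Chipot and J.~F. Rodrigues, \emph{Comparison and stability of solutions to a class of quasilinear parabolic problems}, Proc. Roy. Soc. Edinburgh Sect. A 110 (1988), 275--285.

\bibitem{CS} Y.~Cho and C.~Scheven, \emph{H\"older regularity for singular parabolic obstacle problems of porous medium type}, Int. Math. Res. Not. IMRN 2020, no.~6, 1671--1717.

\bibitem{Kato} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem{KL} J.~Kinnunen and P.~Lindqvist, \emph{Definition and properties of supersolutions to the porous medium equation}, J. Reine Angew. Math. 618 (2008), 135--168. Erratum, ibid. 725 (2017), 249.

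\bibitem{LP} P.~Lindqvist and M.~Parviainen, \emph{Irregular time dependent obstacles}, J. Funct. Anal. 263 (2012), 2458--2482.

\bibitem{Liu} R.~Liu, \emph{An entropy approach to doubly nonlinear parabolic obstacle problems}, arXiv:2608.10666 (2026).

\bibitem{MS} K.~Moring and L.~Sch\"atzler, \emph{On the H\"older regularity for obstacle problems to porous medium type equations}, J. Evol. Equ. 22 (2022), Paper No.~81.

\bibitem{MSb} K.~Moring and L.~Sch\"atzler, \emph{Continuity up to the boundary for obstacle problems to porous medium type equations}, arXiv:2306.06009 (2023).

\bibitem{MSo} K.~Moring and C.~Scheven, \emph{On two notions of solutions to the obstacle problem for the singular porous medium equation}, arXiv:2306.07166 (2023).

\bibitem{MSch} K.~Moring and C.~Scheven, \emph{Supercaloric functions for the porous medium equation in the fast diffusion case}, Rev. Mat. Iberoam. 41 (2025), 509--550. Numbering as in arXiv:2306.07155.

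\bibitem{NPV} A.~Nastasi, E.~Pe\~na Ayala and M.~Vestberg, \emph{Existence, comparison principle and uniqueness for fully nonlinear anisotropic evolution equations}, arXiv:2508.02491 (2025).

\bibitem{Sch} L.~Sch\"atzler, \emph{The obstacle problem for singular doubly nonlinear equations of porous medium type}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 31 (2020), 503--548.

\bibitem{Vaz} J.~L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford University Press, 2007.

\end{thebibliography}

\end{document}
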